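\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frem}{\mathfrak{m}}
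\newcommand{\frn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{((\underline{u}))}
\newcommand{\hG}{\hat{\Gamma}}

\begin{document}

\title[Weight congruences for Drinfeld modular forms]{Weight congruences for Drinfeld modular forms of arbitrary rank and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the ring of elements of a global function field of characteristic $p$ which are integral away from a fixed place, and $\wp$ a maximal ideal of $A$. We determine the conditions which a congruence modulo $\wp^n$ between two Drinfeld modular forms imposes on their weights and types, for every rank and every congruence subgroup, and we show that they are also sufficient when one weight is large enough. For level $\Gamma_1(\wp^s)$ with $s\geq 1$, the optimal modulus for the weights is the least power of $p$ which is at least $n/s$. We also determine which classical forms are $\wp$-adic limits of forms of a given level.
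\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime number. If two elliptic modular forms of level one are congruent modulo a high power of $p$ and non-zero modulo $p$, then their weights are $p$-adically close. This theorem of Serre \cite{Ser} is what allows a $p$-adic modular form to have a weight. Katz \cite{Katz_p,Katz_h} explained it by the monodromy of the Igusa tower, which gives an action of $\bZ_p^\times$ on sums of modular forms preserving all congruences.

The function field case was first studied for rank two and $A=\bF_q[t]$, with $q$ a power of $p$. Let $\wp$ be a prime of degree $d$ which does not divide $\frn\in A$. Hattori \cite[Theorem 1.1]{Hat} proved that if two Drinfeld modular forms of level $\Gamma_1(\frn)$ with coefficients in $A_{(\wp)}$ are congruent modulo $\wp^n$ and non-zero modulo $\wp$, then their weights are congruent modulo $(q^d-1)p^{l_p(n)}$, where
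\[
l_p(x)=\min\{l\in \bZ_{\geq 0}\mid p^l\geq x\}.
\]
The case of level one and $n=1$ goes back to Gekeler \cite[Corollary (12.5)]{Gek}. Vincent \cite[Theorem 4.1]{Vin} showed that forms of level $\Gamma_0(\wp)$ are $\wp$-adic limits of forms of level one, and versions with tame level were given in \cite[Theorem 1.2]{Hat} and \cite[\S4]{Val}. For general $A$ and arbitrary rank, Nicole and Rosso \cite{NR} constructed Igusa towers and $\wp$-adic families.

These results leave open what the right weight congruence is when $\wp$ divides the level in an arbitrary way. One cannot reduce to forms with nebentypus, since representations of $(A/\wp^s)^\times$ in characteristic $p$ need not be semisimple. Moreover, as we shall see, the modulus above is no longer valid at such levels. In this paper we answer the question for every $A$, every rank and every congruence subgroup.

Let $F$ be a global function field with constant field $\bF_q$, $\infty$ a place of $F$ and $A$ the ring of elements integral away from $\infty$. Let $\wp$ be a maximal ideal of $A$ of degree $d$, and $K$ the completion of $F$ at $\wp$. Its ring of integers $\cO_K$ contains $\bF_{q^d}$. We fix an $F$-isomorphism $\bC_\infty\simeq \bC_\wp$ between the completed algebraic closures of $F_\infty$ and $K$. Thus $\bC_\infty$ contains $K$ and has a valuation $v$ with $v(\wp)=1$.

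Let $r\geq 2$, and let $\Gamma\subseteq \GL_r(F)$ be a congruence subgroup, that is, a group containing a principal congruence subgroup of $\GL_r(A)$ with finite index. We write $M_{k,m}(\Gamma)$ for the space of Drinfeld modular forms of level $\Gamma$, weight $k$ and type $m\in\bZ/(q-1)\bZ$ \cite{BBP}. Such a form $f$ has a Fourier expansion at $\infty$ in $r-1$ variables, which for $r=2$ and $A=\bF_q[t]$ is the usual one (Remark \ref{RmkGekeler}). Let $w(f)$ be the minimum of $v$ on its coefficients. We write $f_1\equiv f_2\bmod \wp^n$ if $w(f_1-f_2)\geq n$. Other cusps are covered by conjugating $\Gamma$.

Let $\Gamma_\wp$ be the closure of $\Gamma$ in $\GL_r(K)$ and put
\[
H_\Gamma=\{(a,\det g)\mid g\in \Gamma_\wp\text{ has last row }(0,\ldots,0,a)\}.
\]
This is an open subgroup of $\cO_K^\times\times\bF_q^\times$. Hence it is the product of its prime-to-$p$ part $T_\Gamma\subseteq \bF_{q^d}^\times\times\bF_q^\times$ and an open subgroup of $1+\wp\cO_K$. Let $s_\Gamma\geq 1$ be the largest integer $s$ such that the latter subgroup lies in $1+\wp^s\cO_K$.

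\begin{thm}[Theorems \ref{WeightCongr} and \ref{CongOne}]\label{MainWeight}
Let $n>0$ be a real number and $f_1\in M_{k_1,m_1}(\Gamma)$ a form with $w(f_1)=0$. Put $l=l_p(n/s_\Gamma)$.
\begin{enumerate}
\item If $f_2\in M_{k_2,m_2}(\Gamma)$ satisfies $f_1\equiv f_2\bmod \wp^n$, then
\begin{equation}\label{EqnCond}
k_1\equiv k_2\bmod p^{l},\qquad a^{k_1-k_2}=c^{m_1-m_2}\ \text{ for all }(a,c)\in T_\Gamma.
\end{equation}
\item Conversely, such an $f_2$ exists for every $(k_2,m_2)$ satisfying (\ref{EqnCond}) and $k_2\geq k_1+k_0p^l$. Here $k_0$ is an explicit constant depending only on $\Gamma$ and $\wp$.
\end{enumerate}
\end{thm}

In general one cannot take $k_0=0$ (Example \ref{Counter}), and we do not determine its least value. For the usual groups one can take $k_0=0$. For a non-zero ideal $\frn$, let $\Gamma_0(\frn)$ and $\Gamma_1(\frn)$ be the groups of matrices in $\GL_r(A)$ whose last row is congruent modulo $\frn$ to $(0,\ldots,0,*)$ and to $(0,\ldots,0,1)$, respectively.

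\begin{cor}\label{MainCor}
Let $\Gamma=\Gamma_1(\frn)\cap\Gamma_0(\frem)$ for any non-zero ideals $\frn$ and $\frem$, and put $s=v(\frn)$. Let $n$ and $f_1$ be as in Theorem \ref{MainWeight}, and let $k_2\geq k_1$. Then $f_1$ is congruent modulo $\wp^n$ to an element of $M_{k_2,m_2}(\Gamma)$ if and only if $m_1=m_2$ and
\[
k_1\equiv k_2\bmod
\begin{cases}
(q^d-1)p^{l_p(n)}& (s=0),\\
p^{l_p(n/s)} & (s\geq 1).
\end{cases}
\]
\end{cor}

We say that a modular form $f$ of any level is \emph{$\wp$-adic of level $\Gamma$ and type $m$} if there exist $f_i\in M_{k_i,m}(\Gamma)$ with $w(f-f_i)\to\infty$.

\begin{thm}[Corollary to Theorem \ref{Padic}]\label{MainV}
Suppose $\Gamma\subseteq \GL_r(A)$. Let $f\neq 0$ be a Drinfeld modular form of weight $k$ for any congruence subgroup. Then $f$ is $\wp$-adic of level $\Gamma$ and type $m$ if and only if, for some $e\geq 1$, it is a form of level $\Gamma\cap\Gamma_0(\wp^e)$ and type $m$ whose nebentypus is a power of $\gamma\mapsto(\gamma_{rr}\bmod\wp)\in\bF_{q^d}^\times$. In this case the weights of any approximating sequence tend to $k$ in $\bZ_p$.
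\end{thm}

If the level of $\Gamma$ is prime to $\wp$, then $H_\Gamma\supseteq \cO_K^\times\times\{1\}$. Thus Theorem \ref{MainWeight} contains \cite[Theorem 1.1]{Hat}. For such levels in higher rank, its first part is what one expects from the Igusa towers of \cite{NR} (see also the work of Greve and Hartl mentioned in \cite[\S1]{HY}), and our main point is the case of arbitrary level together with the converse. Theorem \ref{MainV} extends \cite[Theorem 1.2]{Hat} to any $A$, any rank and any power of $\wp$, with no condition on the tame level, and shows that no other classical forms occur.

Both theorems rest on one statement (Theorem \ref{Isometry}): the adelic matrices which lie in a certain parabolic subgroup at $\wp$ preserve all congruences, once their action is twisted by the weight. The twisted action is the analogue of that of Katz. The idea of computing the decomposition group of the valuation defined by Fourier expansions is taken from Hida's proof of the irreducibility of Igusa towers \cite{Hida}. The monodromy input is a weak form of a theorem of B\"ockle and Breuer \cite{BB}, of which we include a direct proof. For the converse statements we construct a form of weight one and level $\Gamma_1(\wp^e)$ which is congruent to $1$ modulo $\wp^e$, and combine it with the trace argument of Serre \cite[\S3]{Ser}, used for Drinfeld modular forms in \cite{Vin,Val}. No integral compactification is needed.

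The paper is arranged as follows. In \S\ref{Sec_Exp} we define Fourier expansions and the valuation $w$. In \S\ref{Sec_Eis} we construct two families of forms congruent to one. Theorem \ref{Isometry} is proved in \S\ref{Sec_Stab}, and the main theorems are deduced in \S\ref{Sec_Main}.

\section{Drinfeld modular forms and Fourier expansions}\label{Sec_Exp}

Put $Q=q^d$ and fix $\pi\in A$ with $v(\pi)=1$. Let $\cO\subseteq\bC_\infty$ be the valuation ring of $v$ and $\bar{\bF}$ its residue field. The letter $N$ always denotes a non-constant element of $A$. Elements of $F^r$ are row vectors, with standard basis $\eps_1,\ldots,\eps_r$. We write $B\subseteq\GL_r$ for the upper triangular subgroup and $U$ for its unipotent radical.

\subsection{Division values}

Let $\tilde{\Omega}$ be the set of column vectors $\omega\in\bC_\infty^r$ whose entries are linearly independent over $F_\infty$. A function $f$ on $\tilde{\Omega}$ has weight $k$ if $f(c\omega)=c^{-k}f(\omega)$ for $c\in\bC_\infty^\times$. For $\gamma\in \GL_r(F)$ put $(f|\gamma)(\omega)=f(\gamma\omega)$. We view modular forms as functions on $\tilde\Omega$. Then $M_{k,m}(\Gamma)$ consists of the modular forms of weight $k$ with $f|\gamma=\det(\gamma)^{-m}f$ for all $\gamma\in\Gamma$. Modular forms of all levels span a graded algebra which is stable under $\GL_r(F)$ \cite[\S6]{BBP}.

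For an $A$-lattice $L\subseteq F^r$ and $x\in F^r/L$, put
\[
\mu_{L,x}(\omega)=\exp_{L\omega}(x\omega),\qquad \exp_\Lambda(z)=z\prod_{0\neq\lambda\in\Lambda}\left(1-\frac{z}{\lambda}\right).
\]
We have $\mu_{L,x}|\gamma=\mu_{L\gamma,x\gamma}$. For $x\neq0$ the function $1/\mu_{L,x}$ is an Eisenstein series, and it is a modular form of weight one \cite[\S13]{BBP}. We abbreviate $\mu_{A^r,x}$ to $\mu_x$. If $c\in F^\times$ and $c^{-1}L\supseteq A^r$, then comparing zeros gives
\begin{equation}\label{EqnIsog}
\exp_{L\omega}(cz)=P(\exp_{A^r\omega}(z)),\quad P(X)=cX\prod_{0\neq x\in c^{-1}L/A^r}\left(1-\frac{X}{\mu_x}\right).
\end{equation}
For $L=A^r$ the polynomial $P$ is $\phi_c$, where $\phi$ is the Drinfeld module of the lattice $A^r\omega$. Let $\Delta_c$ be its leading coefficient. From $\phi_a\phi_N=\phi_N\phi_a$ we get, for $a\neq 0$,
\begin{equation}\label{EqnDelta}
\Delta_a^{q^{r\deg N}-1}=\Delta_N^{q^{r\deg a}-1}.
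\end{equation}
Let $W(N)$ be the $\bC_\infty$-algebra generated by the $\mu_x^{\pm1}$ for $0\neq x\in (N^{-1}A/A)^r$, and put $W=\bigcup_N W(N)$. These algebras are graded by the weight.

We use the following facts. Drinfeld modules $A\to S\{\tau\}$ of rank $r$ in standard form over $A$-algebras $S$, not taken up to isomorphism, are represented by an affine scheme $\cM$ which is smooth of relative dimension $r$ over $A$. Adding a level $N$ structure gives an etale $\GL_r(A/(N))$-torsor $\cM(N)\to\cM$ over $A[1/N]$. Indeed, $\cM(N)$ is the $\mathbb{G}_{\mathrm m}$-torsor of trivializations of the universal line bundle over the smooth moduli scheme of \cite[\S5]{Dri}. The pair $(\phi,\mu)$ identifies $\Gamma(N)\backslash\tilde\Omega$ with the analytification of a connected component $Y(N)$ of $\cM(N)_{\bC_\infty}$, and modular forms of level $\Gamma(N)$ are regular algebraic functions on $Y(N)$ \cite[\S\S8, 10]{BBP}.

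\begin{lem}\label{RingW}
\begin{enumerate}
\item $W(N)$ is the affine ring of $Y(N)$. In particular, $W$ is a domain containing all modular forms.
\item $W$ contains $\mu_{L,x}^{\pm1}$ for all $L$ and $x\neq 0$, and is stable under $\GL_r(F)$.
\item The field $\Frac(W)^{\GL_r(A)}$ is generated over $\bC_\infty$ by the coefficients of $\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
The affine ring of $Y(N)$ is generated by the $\mu_x^{\pm1}$, the coefficients of the $\phi_a$ and the $\Delta_a^{-1}$. By (\ref{EqnIsog}), $W(N)$ contains the coefficients of $\phi_N$ and $\Delta_N^{-1}$. The relation $\phi_a\phi_N=\phi_N\phi_a$ determines the coefficients of $\phi_a$ recursively, with divisions only by the constants $N^{q^i}-N$. Together with (\ref{EqnDelta}) this gives (1). Since $1-\mu_y/\mu_x=\mu_{x-y}/\mu_x$, (\ref{EqnIsog}) shows that $\mu_{L,x}$ is a constant times a Laurent monomial in the $\mu_y$, whence (2). Two points of $\tilde\Omega$ define the same $\phi$ only if they span the same lattice. Hence the stabilizer of $Y(N)$ in $\GL_r(A/(N))$ is the image of $\GL_r(A)$. The quotient of $Y(N)$ by it is a component of $\cM_{\bC_\infty}$, and (3) follows.
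\end{proof}

Let $\bA_f$ be the ring of finite adeles of $F$. As $F^\times$ is discrete in $\bA_f^\times$, strong approximation shows that the closure of $\GL_r(F)$ in $\GL_r(\bA_f)$ is
\[
G=\{g\in\GL_r(\bA_f)\mid \det g\in F^\times\}.
\]
Each element of $W$ is fixed by some $\Gamma(N)$. Therefore the action of $\GL_r(F)$ on $W$ extends uniquely to an action $f\mapsto f|g$ of $G$ with open stabilizers. It preserves modular forms of each weight, and $\mu_{L,x}|g=\mu_{L,xg}$ if $g$ stabilizes $L\otimes_A\hat{A}$. The closure $\hG$ of a congruence subgroup $\Gamma$ is compact and open in $G$, with projection $\Gamma_\wp$ at $\wp$. Every compact open subgroup of $G$ is of this form.

\subsection{Fourier expansions}

The definitions of $\mu_x$, $\phi$ and $W(N)$ make sense for $r=1$, which will be the start of our inductions. Drinfeld modules of rank one over $\bC_\infty$ can be defined over finite extensions of $F$ and have potentially good reduction \cite[\S\S7, 8]{Dri}. We may thus fix $\xi\in\bC_\infty^\times$ such that the Drinfeld module $\psi$ of the lattice $A\xi$ has algebraic coefficients in $\cO$ and leading coefficients in $\cO^\times$. For $A=\bF_q[t]$ we take $\psi$ to be the Carlitz module.

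Put $\zeta_y=\exp_{A\xi}(y\xi)\in\cO$ for $y\in F/A$. The reduction of $\psi$ has no non-zero $\wp$-torsion point, and reduction is injective on the prime-to-$\wp$ torsion. Hence $v(\zeta_y)>0$ if and only if $y$ is killed by a power of $\wp$. Comparing the linear and leading coefficients of $\psi_a$ gives
\begin{equation}\label{EqnZeta}
\sum_{0\neq y\in a^{-1}A/A}v(\zeta_y)=v(a)\qquad(0\neq a\in A).
\end{equation}

Fix $N$. For $1\leq i<r$ and any ring $S$, put
\[
u_i=\frac{1}{\exp_{A\omega_{i+1}+\cdots+A\omega_r}(\omega_i/N)},\qquad S\uu=S((u_{r-1}))\cdots((u_1)).
\]
Suppose $r\geq2$. We write $u=u_1$, and mark with a prime the objects of rank $r-1$ attached to $\omega'={}^t(\omega_2,\ldots,\omega_r)$. We call $L$ \emph{standard} if $L=\fra\oplus A^{r-1}$ for an ideal $\fra\subseteq A$ prime to $\wp$. For $r=1$, only $L=A$ is called standard. For standard $L$ we have $\exp_{L\omega}=\mathbf{e}\circ\exp_{A^{r-1}\omega'}$, and thus
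\begin{equation}\label{EqnTate}
\begin{gathered}
\mu_{L,(a/N,x')}=\mathbf{e}\bigl(\phi'_a(1/u)+\mu'_{x'}\bigr)\qquad(a\in A,\ x'\in N^{-1}A^{r-1}),\\
\mathbf{e}(X)=X\prod_{0\neq b\in\fra}\left(1-\frac{X}{\phi'_{bN}(1/u)}\right).
\end{gathered}
\end{equation}
The product converges locally uniformly for small $u\neq0$ \cite[\S7]{BBP}, so we may expand it as a Laurent series in $u$. If $a\notin N\fra$, its factors are
\begin{equation}\label{EqnFactors}
\phi'_a(1/u)+\mu'_{x'}\quad\text{and}\quad\frac{\phi'_{bN-a}(1/u)-\mu'_{x'}}{\phi'_{bN}(1/u)},
\end{equation}
which are units of $W'(N)((u))$, the latter tending to $1$. If $a=0$, it lies in $\mu'_{x'}(1+uW'(N)[[u]])$.

Consequently each $f\in W(N)$ has a Laurent expansion $\sum_i f_iu^i$ with $f_i\in W'(N)$. We define its \emph{Fourier expansion} $f_\infty\in\bC_\infty\uu$ recursively by
\[
f_\infty=\sum_i (f_i)_\infty u_1^i\quad(r\geq2),\qquad f_\infty=f(\xi)\quad(r=1).
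\]
The map $f\mapsto f_\infty$ is a ring homomorphism. If $f$ has weight $k$, then $f_i$ has weight $k-i$. By the identity theorem and induction, the map is injective on each graded piece.

\begin{lem}\label{Integral}
Let $L$ be standard. In (1) and (2), take $N$ such that $Nx\in A^r$ and $\mu_{L,x}\in W(N)$.
\begin{enumerate}
\item If $x\notin F\eps_r+L$, then $(\mu_{L,x})_\infty\in\cO\uu^\times$.
\item There is $\eta(X)\in\cO[X]\uu^\times$ with $\eta(0)=1$, depending only on $L$ and $N$, such that $(\mu_{L,x})_\infty=\zeta_y/\eta(\zeta_y)$ for $x=y\eps_r$.
\item The expansions of the coefficients of $\phi_a$ lie in $\cO\uu$, and that of $\Delta_a$ is a unit of this ring. If $r\geq2$ and $a$ is non-constant, then $(\Delta_a)_\infty$ has positive order in $u_1$.
\end{enumerate}
\end{lem}
\begin{proof}
For $r=1$ take $\eta=1$. Suppose that the lemma holds in rank $r-1$. Then the factors (\ref{EqnFactors}) are units of $\cO\uu$, which proves (1) if $a\notin N\fra$. Otherwise we may assume $a=0$. Then $\mu_{L,x}/\mu'_{x'}$ is a unit of $\cO\uu$, and (1) follows by induction. For (2), define $\eta$ by
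\[
\frac{1}{\eta(X)}=\frac{1}{\eta'(X)}\prod_{0\neq b\in\fra}\left(1-\frac{X}{\eta'(X)\,\phi'_{bN}(1/u)_\infty}\right).
\]
For (3), take $L=A^r$. We have $\phi_a=\mathbf{e}\circ\phi'_a\circ\mathbf{e}^{-1}$ as power series in $X$, where $\mathbf e$ has integral coefficients and linear term $X$, and $\mathbf{e}\equiv X\bmod u$. Hence $\phi_a$ has integral coefficients and $\phi_a\equiv\phi'_a\bmod u$. This also gives the last assertion. By (1), (2), (\ref{EqnIsog}) and (\ref{EqnZeta}), $(\Delta_N)_\infty$ is a unit, and so is $(\Delta_a)_\infty$ by (\ref{EqnDelta}).
\end{proof}

\subsection{The Gauss valuation}

By Lemma \ref{Integral}, $v$ is bounded below on the coefficients of $f_\infty$ for $f\in W(N)$. These coefficients lie in a finite-dimensional vector space over the finite extension of $F$ generated by the coefficients and the $N$-torsion points of $\psi$. Their valuations therefore lie in finitely many cosets of a discrete group, and have a minimum $w_N(f)$. We put $w_N(f)=\infty$ if $f_\infty=0$. Since $\bar{\bF}\uu$ is a field, $w_N(f_1f_2)=w_N(f_1)+w_N(f_2)$.

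\begin{lem}\label{Borel}
The number $w(f)=w_N(f)$ is independent of $N$. Moreover, $w(f|b)=w(f)$ for any $f\in W$ and any $b\in B(F)$ with $b_{rr}=1$.
\end{lem}
\begin{proof}
This is clear for $r=1$. Assume it in rank $r-1$, and let $f=\sum f_iu^i\in W(N)$. It suffices to show $w_{M}(f|b)=w_N(f)$ for all sufficiently divisible $M\in A$, since the case $b=1$ gives the first assertion.

Let $\tilde u$ be the parameter $u_1$ for $M$. Write $b\omega={}^t(b_1\omega_1+z\omega',b'\omega')$ with $z\in F^{r-1}$, and put $c=b_1M/N$ and $L'=A^{r-1}b'$. We may assume $c^{-1}L'\supseteq A^{r-1}$. Let $P$ be the polynomial of (\ref{EqnIsog}) in rank $r-1$ for $L'$ and $c$. Then
\[
1/(u|b)=P\bigl(1/\tilde u+\mu'_{z/(cN)}\bigr).
\]
Since $L'\cap F\eps_r=A\eps_r$, Lemma \ref{Integral} and (\ref{EqnZeta}) show that the sum of $w(\mu'_x)$ over $0\neq x\in c^{-1}L'/A^{r-1}$ is $v(c)$. Thus the leading coefficient of $P$ has $w=0$, while its roots have $w\geq0$. It follows that $u|b$ is a power series in $\tilde u$ of order $\deg P$ whose coefficients have $w\geq 0$, with equality for the first one.

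Now $f|b=\sum(f_i|b')(u|b)^i$ and $w(f_i|b')=w(f_i)$. Hence all coefficients of $f|b$ have $w\geq w_N(f)$. If $w_N(f)$ is finite and $i$ is the least index with $w(f_i)=w_N(f)$, then equality holds for the coefficient of $\tilde u^{i\deg P}$.
\end{proof}

\begin{rmk}\label{RmkGekeler}
For $r=2$ and $A=\bF_q[t]$, the parameter used in \cite{Gek,Hat} is $1/\psi_N(1/u)$, which lies in $u^{q^{\deg N}}\cO[[u]]^\times$. A substitution of this shape preserves the infimum of $v$ on the coefficients, as one sees from the first coefficient whose valuation is below a given bound. Thus our notion of congruence agrees with theirs.
\end{rmk}

\section{Eisenstein series congruent to one}\label{Sec_Eis}

Fix a standard lattice $L$, and let $\cG$ be the stabilizer of $L\otimes_A\hat{A}$ in $G$. For $e\geq1$, consider the cyclic $\cO_K$-module $Z_e=\wp^{-e}/A$ and its image $C_e=Z_e\eps_r$ in $F^r/L$. Let $\cG_e$ be the stabilizer of $C_e$ in $\cG$. Put
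\[
E_e=\sum_{c\in\bF_Q^\times}\ \sum_{0\neq y\in Z_e}\frac{c\,\zeta_y}{\mu_{L,cy\eps_r}},\qquad
\Theta_e=\prod_{0\neq y\in Z_e}\frac{\zeta_y}{\mu_{L,y\eps_r}}.
\]
These are modular forms of weights $1$ and $Q^e-1$, respectively.

\begin{lem}\label{PowerSum}
The polynomial $\Psi(X)=\prod_{y\in Z_e}(X-\zeta_y)$ is congruent to $X^{Q^e}$ modulo $\wp\cO$. Moreover, $\sum_{y\in Z_e}P(\zeta_y)\in\wp^e\cO$ for any $P\in\cO[X]$.
\end{lem}
\begin{proof}
Let $c\tau^i$ be the lowest non-zero term of $\psi_\pi$ over $\cO/\wp\cO$. Then $i>0$, and commuting with $\psi_a$ gives $c(a^{q^i}-a)=0$ for all $a\in A$. Hence $a^{q^i}\equiv a\bmod \wp$ for all $a$, and $i\geq d$. Thus $\psi_{\pi^e}(X)$ is divisible by $X^{Q^e}$ modulo $\wp\cO$. It is the product of $\Psi$ and a polynomial with unit constant term, and the first assertion follows.

Since $\Psi$ is additive, its derivative is a constant $\delta$, and $v(\delta)=e$ by (\ref{EqnZeta}). The second assertion follows from
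\[
\sum_{i\geq0}\Bigl(\sum_{y\in Z_e}\zeta_y^i\Bigr)X^{-i-1}=\frac{\delta}{\Psi(X)}\in\delta\,\cO[[X^{-1}]].\qedhere
\]
\end{proof}

\begin{prop}\label{Eis}
\begin{enumerate}
\item Suppose that $g\in\cG_e$ acts on $C_e$ by $a\in\cO_K^\times$. Then $E_e|g\equiv a^{-1}\bmod\wp^e$; in particular $E_e\equiv1\bmod\wp^e$. If $a\in\bF_Q^\times$, then $E_e|g=a^{-1}E_e$.
\item The form $\Theta_e$ is fixed by $\cG_e$, and $\Theta_e\equiv1\bmod\wp$.
\item For any $g\in\cG$ we have $w(E_e|g)\geq0$. If moreover $g\notin\cG_e$, then $\Theta_e|g\equiv0\bmod\wp$.
\end{enumerate}
\end{prop}
\begin{proof}
For $a\in\cO_K^\times$ put $S(a)=\sum_{y\neq0}\zeta_y/\mu_{L,ay\eps_r}$, and take $b\in A$ with $ab\equiv1\bmod\wp^e$. Replacing $y$ by $by$ and using Lemma \ref{Integral} (2), we get
\[
S(a)_\infty=\sum_{0\neq y\in Z_e}\rho(\zeta_y),\qquad \rho(X)=\eta(X)\frac{\psi_b(X)}{X}\in\cO[X]\uu.
\]
Lemma \ref{PowerSum}, applied to each coefficient of $\rho$, gives $S(a)\equiv-\rho(0)=-b\bmod\wp^e$. Now (1) follows from $E_e|g=\sum_{c\in\bF_Q^\times}cS(ca)$.

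The invariance in (2) is clear. Reducing the coefficients of $\eta$ modulo $\Psi$, we obtain a polynomial $\eta_0\in\cO\uu[X]$ with $\eta_0(0)=1$ such that $(\Theta_e)_\infty=\prod_{y\in Z_e}\eta_0(\zeta_y)$. This is the norm of $\eta_0$ from $\cO\uu[X]/(\Psi)$. By Lemma \ref{PowerSum} it is congruent to $\eta_0(0)^{Q^e}=1$ modulo $\wp$.

For (3), note that $v(\zeta_y)$ depends only on the annihilator of $y\in Z_e$, as $\psi$ has coefficients in $\cO$. By Lemma \ref{Integral}, $w(\mu_{L,cy\eps_rg})$ is thus equal to $v(\zeta_y)$ if $y\eps_rg\in C_e$, and to $0$ otherwise. Hence all terms of $E_e|g$ and all factors of $\Theta_e|g$ have $w\geq0$. If $g\notin\cG_e$, then the second case occurs for every generator $y$ of $Z_e$. By (\ref{EqnZeta}), the sum of $v(\zeta_y)$ over these generators is $e-(e-1)=1$.
\end{proof}

\section{The stabilizer of the Gauss valuation}\label{Sec_Stab}

Put $\cP=\{g\in G\mid \eps_rg_\wp\in K\eps_r\}$, and define $\chi:\cP\to K^\times$ by $\eps_rg_\wp=\chi(g)\eps_r$. We let $\cP$ act on the algebra $W$ by
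\[
f*g=\chi(g)^k\,f|g\qquad\text{for }f\text{ of weight }k.
\]
This section is devoted to the following theorem, in which $f$ need not be homogeneous.

\begin{thm}\label{Isometry}
For any $f\in W$ and $g\in\cP$, we have $w(f*g)=w(f)$.
\end{thm}

Let $D$ be the group of those $g\in\cP$ for which this holds for all $f$. The map $g\mapsto f*g$ is continuous for the topology defined by $w$, so $D$ is closed. Scalar matrices in $F^\times$ act trivially under $*$. Hence Lemma \ref{Borel} gives $B(F)\subseteq D$.

\subsection{Decomposition groups}

In the rest of this section we take $L=A^r$, so that $\cG$ is the closure of $\GL_r(A)$. The field $\cF=\Frac(W)$ is a Galois extension of $\cF_1=\cF^{\cG}$ with group $\cG$. For $f\in W$ with homogeneous components $f^{(k)}$, put $\tilde w(f)=\min_kw(f^{(k)})$. This is the Gauss valuation of $\sum_k f^{(k)}_\infty T^k$, where $T$ is a new variable, and it extends to a valuation of $\cF$.

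Let $\kappa$ and $\kappa_1$ be the residue fields of $\cF$ and $\cF_1$ for $\tilde w$. We denote residue classes by a bar. Fourier expansions embed the residue field of $\Frac(W(N))$ into $\bar{\bF}\uu(T)$. Let $D_0\subseteq\cG$ be the decomposition group of $\tilde w$. Then $\kappa/\kappa_1$ is normal and $D_0\to\Aut(\kappa/\kappa_1)$ is surjective \cite[Ch.~II, (9.9)]{Neu}.

\begin{lem}\label{DecompD}
$D_0\subseteq D$.
\end{lem}
\begin{proof}
Let $g\in D_0$. By Lemma \ref{Integral}, $w(\mu_x)>0$ if and only if $x\in\bigcup_eC_e$. Hence $g$ lies in every $\cG_e$. This means that $g\in\cP$, and $g$ acts on $C_e$ by the unit $\chi(g)$. Proposition \ref{Eis} (1) gives $E_e\equiv E_e*g\equiv1\bmod\wp^e$.

For $f=\sum_{k\leq j}f^{(k)}$, put $f_e=\sum_k f^{(k)}E_e^{j-k}$. Then $f_e\to f$ and $f_e*g\to f*g$ with respect to $w$ as $e\to\infty$. Since $f_e$ is homogeneous and $g$ preserves $\tilde w$, we have $w(f_e*g)=w(f_e)$. Passing to the limit proves the lemma.
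\end{proof}

\subsection{Reduction of the universal Drinfeld module}

By Lemma \ref{Integral}, $\phi$ reduces to a Drinfeld module $\bar\phi$ of rank $r$ over $\kappa_1$. The map $x\mapsto\bar\mu_x$ is an $A$-linear surjection from $(F/A)^r$ onto its torsion points, with kernel $\bigcup_eC_e$, and it is $D_0$-equivariant. Let $R\subseteq\kappa_1$ be the $\bar{\bF}$-algebra generated by the coefficients of $\bar\phi$. It is a graded domain generated by finitely many homogeneous elements of positive degree in $T$.

\begin{lem}\label{Generic}
The Drinfeld module $\bar\phi$ defines a generic point of $\cM_{\bar\bF}$, and $\kappa_1=\Frac(R)$.
\end{lem}
\begin{proof}
Take $N$ prime to $\wp$. By (\ref{EqnTate}), the leading monomial of $\bar\mu_{\eps_i/N}$ is $u_i^{-1}T^{-1}$ for $i<r$, and $T^{-1}$ for $i=r$. These $r$ elements are therefore algebraically independent over $\bar\bF$. They are roots of $\bar\phi_N$, so $\dim R\geq r$, which proves the first assertion.

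Let $K_1$ be the completion of the maximal unramified extension of $K$. By smoothness, the local ring $S$ of $\cM_{\cO_{K_1}}$ at our point is a discrete valuation ring with uniformizer $\pi$ and residue field $\Frac(R)$. The module $\phi$ defines a local homomorphism from $S$ to the valuation ring of $\cF_1$. By Lemma \ref{RingW} (3), each element of $\cF_1$ is a quotient of two finite sums $\sum c_is_i$ with $c_i\in\bC_\infty$ and $s_i\in S$. As $K_1$ is complete and discretely valued, the $K_1$-span of the $s_i$ has an orthonormal basis. We may thus assume that the $\bar s_i$ are linearly independent over $\bar\bF$. Then $\tilde w(\sum c_is_i)=\min v(c_i)$, and after scaling the residue class of the sum is a non-zero element of $\Frac(R)$.
\end{proof}

\subsection{Monodromy}

For $1\leq j<r$, let $V_j\subseteq A^r$ be the span of the last $j$ basis vectors. The next two lemmas are weak forms of the surjectivity of monodromy proved in \cite{BB}.

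\begin{lem}\label{MonoL}
Let $\frl\neq\wp$ be a maximal ideal of $A$ and $1\leq j<r$. Then $V_j\otimes_AF_\frl$ is not stable under $D_0$.
\end{lem}
\begin{proof}
Suppose that it is stable. Then, for each $i\geq1$, the finite $A$-module $J_i=\{\bar\mu_x\mid x\in\frl^{-i}V_j/V_j\}$ is stable under $\Aut(\kappa/\kappa_1)$. Its elements are roots of the separable polynomial $\bar\phi_b$ for $b\in\frl^i\setminus\wp$. Hence
\[
P_i(X)=X\prod_{0\neq z\in J_i}(1-X/z)
\]
has coefficients in $\kappa_1$. Since $\bar\phi_b$ has linear coefficient in $\bar\bF^\times$, each $1/z$ is integral over $R$. Thus $P_i$ has coefficients in the normalization $\tilde R$ of $R$.

Fix a non-constant $a\in A$ and put $k=q^{r\deg a}-1$. As $J_i$ is an $A$-submodule, the power series $P_i\circ\bar\phi_a\circ P_i^{-1}\in\tilde R[[X]]$ is a polynomial of degree $k+1$. Its leading coefficient is
\[
\delta_i=\bar\Delta_a^{\,\sharp J_i}\prod_{0\neq z\in J_i}z^{k},
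\]
which is homogeneous of degree $k$ in $T$. Since $j<r$, (\ref{EqnTate}) shows that each $z$ has order zero in $u_1$, whereas $\bar\Delta_a$ has positive order by Lemma \ref{Integral} (3). Any finitely many of the $\delta_i$, expanded at a common level, thus have distinct orders in $u_1$. So the $\delta_i$ are linearly independent over $\bar\bF$.

On the other hand, $\tilde R$ is finite over $R$, and $c\tilde R\subseteq R$ for some non-zero $c\in R$. The elements $c\delta_i$ of $R$ have bounded degree and hence span a finite-dimensional space. This is a contradiction.
\end{proof}

For the prime $\wp$ we find a supersingular point by means of Hasse invariants, as in \cite{HY}, and then follow the local argument of Igusa \cite{Igu}.

\begin{lem}\label{MonoP}
For $2\leq j<r$, the space $V_j\otimes_AK$ is not stable under $D_0$.
\end{lem}
\begin{proof}
The group of $\wp$-torsion points of $\bar\phi$ is $(\wp^{-1}/A)^r/C_1$, in which $\wp^{-1}V_j$ has a non-zero proper image. It is therefore enough to show that its $Q^{r-1}-1$ non-zero elements are conjugate over $\kappa_1$.

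Let $h_i\in R$ be the coefficient of $\tau^{di}$ in $\bar\phi_\pi$. The elements $h_1,\ldots,h_{r-1}$ vanish at the vertex of the $r$-dimensional cone $\Spec(R)$, so they vanish at another $\bar\bF$-point $z$. The specialization $\phi^z$ of $\bar\phi$ at $z$ is a Drinfeld module of some rank $\leq r$ and of height $\geq r$. Hence its rank and height both equal $r$. In particular $z$ is a point of $\cM_{\bar\bF}$. By Lemma \ref{Generic}, the completed local ring $(S,\frem_S)$ of $R$ at $z$ is that of $\cM_{\bar\bF}$, and it is regular.

We claim $h_1\notin\frem_S^2$. The formal $\cO_K$-module of $\phi^z$ is isomorphic to the additive formal group on which $\bF_Q$ acts linearly and $\pi$ acts by $X^{Q^r}$ \cite[Proposition 1.7]{Dri}. Letting $\pi$ act by $\epsilon X^Q+X^{Q^r}$ gives a deformation of it over $\bar\bF[\epsilon]/(\epsilon^2)$. By Drinfeld's analogue of the Serre--Tate theorem \cite[Proposition 5.4]{Dri}, this comes from a deformation of $\phi^z$. The degree of the lowest term of the action of $\pi$ does not depend on the coordinate. Hence $h_1$ is non-zero on this deformation, and the claim follows.

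Write $\bar\phi_\pi(X)=V(X^Q)$. The additive polynomial $V(Y)=h_1Y+\cdots$ is separable. By Hensel's lemma, $V(Y)/Y$ is the product of a monic polynomial $V_0\equiv Y^{Q^{r-1}-1}\bmod\frem_S$ and a polynomial with unit constant term. Then $V_0(0)\notin\frem_S^2$. As $S$ is normal, Eisenstein's argument shows that $V_0$ is irreducible over $\Frac(S)$, which contains $\kappa_1$.

It remains to see that any $x$ with $V_0(x^Q)=0$ is killed by $\wp$. Take $b\in A\setminus\wp$ with $b\wp\subseteq\pi A$. For $a\in\wp$, the element $\bar\phi_a(x)$ lies in the maximal ideal of $S[x]$ and is a root of $\bar\phi_b$, whose linear coefficient is a unit. So it is zero, as desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Isometry}]
For a maximal ideal $\frl$ of $A$, let $P_\frl$ be the closure of the projection of $D$ to $\GL_r(F_\frl)$. It contains the closure $B(F_\frl)$ of $B(F)$. By the Bruhat decomposition, it is thus the stabilizer of some of the subspaces $V_j\otimes_AF_\frl$. Lemmas \ref{DecompD}, \ref{MonoL} and \ref{MonoP} show that $P_\frl=\GL_r(F_\frl)$ for $\frl\neq\wp$, and that $P_\wp$ is the stabilizer of $K\eps_r$.

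Since $F$ is dense in $\bA_f$, the group $D$ contains $U(\bA_f)$. View $\SL_r(F_\frl)$ as a subgroup of $G$, with trivial components away from $\frl$. Then $D\cap\SL_r(F_\frl)$ is closed, contains $U(F_\frl)$ and is normalized by $P_\frl$. For $\frl\neq\wp$ it therefore contains all elementary matrices. As $D$ is closed, it contains every element of $\SL_r(\bA_f)$ which is trivial at $\wp$. In the same way, $D$ contains every element of $\SL_r(K)$ which fixes $\eps_r$.

For $a\in F^\times$, both the matrix $\diag(1,\ldots,1,a^{-1},a)\in B(F)$ and its part away from $\wp$ lie in $D$. Hence so does its component at $\wp$. By density this element of $\SL_r(K)$ lies in $D$ for all $a\in K^\times$. We obtain $\cP\cap\SL_r(\bA_f)\subseteq D$. This group and $B(F)$ generate $\cP$, so $D=\cP$.
\end{proof}

\section{Congruences and $\wp$-adic limits}\label{Sec_Main}

Let $\Gamma$ be a congruence subgroup. Then $H_\Gamma$ is the image of $\hG\cap\cP$ under $(\chi,\det)$, and
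\begin{equation}\label{EqnEigen}
f*g=\chi(g)^k\det(g)^{-m}f\qquad(f\in M_{k,m}(\Gamma),\ g\in\hG\cap\cP).
\end{equation}

\subsection{Traces}\label{SubsecTrace}

We first reduce to groups stabilizing a standard lattice. The compact group $\hG$ stabilizes an $\hat A$-lattice, which by the Iwasawa decomposition is $\hat{A}^rb$ for some $b\in B(\bA_f)$. Write $\det b=\alpha c$, where $c\in F^\times$ and the idele $\alpha$ generates an ideal $\fra\subseteq A$ prime to $\wp$. Then $g=\diag(\alpha^{-1},1,\ldots,1)b$ lies in $\cP$, and $g\hG g^{-1}$ stabilizes $(\fra\oplus A^{r-1})\otimes_A\hat A$. This conjugation does not change $H_\Gamma$. The map $f\mapsto f*g^{-1}$ identifies the spaces of modular forms for the two groups, fixes constants, and preserves congruences by Theorem \ref{Isometry}.

In the proofs below we may therefore assume $\hG\subseteq\cG$, with the notation of \S\ref{Sec_Eis} for a standard lattice $L$. If $\Gamma\subseteq\GL_r(A)$, we simply take $L=A^r$. Let $\cN_e\subseteq\cG_e$ be the kernel of $\SL_r(\cO_K)\to\SL_r(A/\wp^e)$, placed at $\wp$. For large $e$ we have $\cN_e\subseteq\hG$. In that case, clearing the first $r-1$ entries of the last row by column operations gives
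\begin{equation}\label{EqnIwahori}
\hG\cap\cG_e=(\hG\cap\cP)\,\cN_e.
\end{equation}

\begin{lem}\label{Trace}
Suppose $\cN_e\subseteq\hG\subseteq\cG$. Let $f$ be a modular form of weight $k$ which is fixed by $\cN_e$ and satisfies $f|g=\det(g)^{-m}f$ for $g\in\hG\cap\cP$. Then for any $j\geq0$ there exists $f'\in M_{k+(Q^e-1)p^j,m}(\Gamma)$ with
\[
w(f'-f)\geq p^j+\min_{g\in\hG}w(f|g).
\]
\end{lem}
\begin{proof}
By (\ref{EqnIwahori}) and Proposition \ref{Eis} (2), the finite sum
\[
f'=\sum_{g\in(\hG\cap\cG_e)\backslash\hG}\det(g)^m\,(f\Theta_e^{p^j})|g
\]
is well defined and has level $\Gamma$ and type $m$. In characteristic $p$, Proposition \ref{Eis} gives $\Theta_e^{p^j}\equiv1\bmod\wp^{p^j}$, and $\Theta_e^{p^j}|g\equiv0\bmod\wp^{p^j}$ for each non-trivial coset. The estimate follows.
\end{proof}

\subsection{Weight congruence}

\begin{thm}\label{WeightCongr}
Let $f_i\in M_{k_i,m_i}(\Gamma)$ for $i=1,2$. Suppose $w(f_1)=0$ and $f_1\equiv f_2\bmod\wp^n$ with $n>0$. Then
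\[
a^{k_1-k_2}\equiv c^{m_1-m_2}\bmod\wp^n\quad\text{for all }(a,c)\in H_\Gamma,
\]
and (\ref{EqnCond}) holds with $l=l_p(n/s_\Gamma)$.
\end{thm}
\begin{proof}
Put $\lambda_i=a^{k_i}c^{-m_i}\in\cO_K^\times$. Theorem \ref{Isometry} applied to $f_1-f_2$, together with (\ref{EqnEigen}), gives $\lambda_1f_1\equiv\lambda_2f_2\equiv\lambda_2f_1\bmod\wp^n$. As $w(f_1)=0$, we obtain $\lambda_1\equiv\lambda_2\bmod\wp^n$.

For $(a,c)\in T_\Gamma$ this congruence is an equality in $\bF_Q$. Next take $(a,1)\in H_\Gamma$ with $v(a-1)=s_\Gamma$. If $k_1-k_2=p^ik'$ with $k'$ prime to $p$, then $v(a^{k_1-k_2}-1)=p^is_\Gamma$. Hence $p^i\geq n/s_\Gamma$.
\end{proof}

\begin{rmk}
For $0\leq w(f_1)<n$, scaling gives the same conclusion with $n-w(f_1)$ in place of $n$. The non-vanishing hypothesis of \cite[Theorem 1.1]{Hat}, which is printed modulo $\wp^n$ in the preprint version, should be read modulo $\wp$. This is seen from the forms $\wp^{n-1}$ and $\wp^{n-1}g_d$, where $g_d\equiv1\bmod\wp$ is Gekeler's form of weight $q^d-1$.
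\end{rmk}

\begin{thm}\label{CongOne}
Normalize $\Gamma$ as in \S\ref{SubsecTrace} and take $e\geq1$ with $\cN_e\subseteq\hG$. Put $s=s_\Gamma$ and $k_0=(Q^e-1)p^{l_p(s)}$. Let $l\geq0$, and suppose that $k\geq k_0p^l$ is divisible by $p^l$ and that $a^k=c^m$ for all $(a,c)\in T_\Gamma$. Then there exists $E\in M_{k,m}(\Gamma)$ with $E\equiv1\bmod\wp^{sp^l}$.
\end{thm}
\begin{proof}
The order of $T_\Gamma$ and $q-1$ are prime to $p$. Hence $(k/p^l,m/p^l)$ satisfies the assumptions for $l=0$, and by taking $p^l$-th powers we may assume $l=0$.

Put $f=E_s^{k-k_0}$. Since $\chi(\cN_e\cap\cP)=1+\wp^e\cO_K$, we have $s\leq e$, and $\cN_e$ fixes $f$ by Proposition \ref{Eis} (1). Let $g\in\hG\cap\cP$, and let $(a,c)$ be the component of $(\chi(g),\det g)$ in $T_\Gamma$. By the definition of $s$, the element $g$ acts on $C_s$ by $a$. As $Q-1$ divides $k_0$, we get
\[
f|g=a^{-k}f=\det(g)^{-m}f.
\]
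Moreover, $w(f|g)\geq0$ for all $g\in\hG$ by Proposition \ref{Eis} (3). Lemma \ref{Trace} with $j=l_p(s)$ now gives $E\in M_{k,m}(\Gamma)$ with $E\equiv f\equiv1\bmod\wp^s$.
\end{proof}

Theorem \ref{MainWeight} (2) follows by taking $(k,m)=(k_2-k_1,m_2-m_1)$ and $f_2=f_1E$.

\begin{proof}[Proof of Corollary \ref{MainCor}]
The group $\hG$ is cut out in $\cG$ by the congruences defining $\Gamma$. It contains $\diag(c,1,\ldots,1)$ for $c\in\bF_q^\times$, and $\diag(1,\ldots,1,a^{-1},a)\in\SL_r(K)$ for any unit $a\equiv1\bmod\wp^s$. Thus $H_\Gamma=\cO_K^\times\times\bF_q^\times$ if $s=0$, and $H_\Gamma=(1+\wp^s\cO_K)\times\bF_q^\times$ if $s\geq1$. The conditions are therefore necessary by Theorem \ref{WeightCongr}.

For the converse, if $s\geq1$ then $E_s\in M_{1,0}(\Gamma)$ and we take $f_1E_s^{k_2-k_1}$. If $s=0$, apply Lemma \ref{Trace} to the group $\GL_r(A)$ with $f=1$, $e=1$ and $j=0$. This gives $E\in M_{Q-1,0}(\GL_r(A))$ with $E\equiv1\bmod\wp$, and we take $f_1E^{(k_2-k_1)/(Q-1)}$.
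\end{proof}

\begin{exa}\label{Counter}
We show that Theorem \ref{MainWeight} (2) can fail with $k_0=0$. Let $r=2$, $A=\bF_4[t]$, $\wp=(t)$ and $\beta\in\bF_4\setminus\bF_2$. Identify $\bF_4^2$ with $\bF_{16}$ so that the norm is $\beta x_1^2+x_1x_2+x_2^2$. The elements of norm one form a subgroup of order five of $\SL_2(\bF_4)$, which acts simply transitively on the five lines. Let $\Gamma$ be its inverse image in $\SL_2(A)$. Then $T_\Gamma$ is trivial and $s_\Gamma=1$, so (\ref{EqnCond}) is an empty condition for $n=1$.

The space of forms of weight one and level $\Gamma(t)$ has as a basis the $1/\mu_{x/t}$, with one non-zero vector $x$ from each line \cite{Cor}. The vectors of norm one are $(0,1)$ and $(1,z)/(z+z^2+\beta^2)$ for $z\in\bF_4$. Put $\nu=\mu_{\eps_1/t}$, $\mu=\mu_{\eps_2/t}$ and $\zeta=\zeta_{1/t}$. Then $M_{1,0}(\Gamma)$ is spanned by
\[
f=\frac{\zeta}{\mu}+\zeta\sum_{z\in\bF_4}\frac{z+z^2+\beta^2}{\nu+z\mu}.
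\]
We have $\zeta/\mu=E_1\equiv1\bmod\wp$, $w(\mu)=v(\zeta)=1/3$ and $\nu_\infty\in u^{-1}\cO[[u]]^\times$. Expanding in powers of $\mu/\nu$ gives $f\equiv1+\zeta^2\nu^{-2}\bmod\wp$. Hence the constant form $1$ is not congruent modulo $\wp$ to any element of $M_{1,0}(\Gamma)$.
\end{exa}

\subsection{$\wp$-adic Drinfeld modular forms}

For $a\in\cO_K^\times$, write $a=[a]\langle a\rangle$ with $[a]\in\bF_Q^\times$ and $\langle a\rangle\in1+\wp\cO_K$.

\begin{thm}\label{Padic}
Let $\Gamma$ be any congruence subgroup, and $f\neq0$ a modular form of weight $k$ and any level. Then $f$ is $\wp$-adic of level $\Gamma$ and type $m$ if and only if there is an integer $j$ such that
\begin{equation}\label{EqnNeben}
f|g=[\chi(g)]^j\det(g)^{-m}f\quad\text{for all }g\in\hG\cap\cP.
\end{equation}
In this case the weights of any approximating sequence tend to $k$ in $\bZ_p$.
\end{thm}
\begin{proof}
We may assume $\cN_e\subseteq\hG\subseteq\cG$ and that $\cN_e$ fixes $f$. Suppose $w(f-f_i)\to\infty$ with $f_i\in M_{k_i,m}(\Gamma)$. For $g\in\hG\cap\cP$, Theorem \ref{Isometry} and (\ref{EqnEigen}) give
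\[
w\bigl(f*g-\chi(g)^{k_i}\det(g)^{-m}f\bigr)\geq w(f-f_i).
\]
Let $(j_0,z)$ be any limit point of $(k_i)_i$ in the compact group $\bZ/(Q-1)\bZ\times\bZ_p$. Since a form of weight $k$ is determined by its Fourier expansion, we obtain
\[
\chi(g)^kf|g=[\chi(g)]^{j_0}\langle\chi(g)\rangle^{z}\det(g)^{-m}f.
\]
Taking $g\in\cN_e\cap\cP$ yields $a^k=a^z$ for all $a\in1+\wp^e\cO_K$, so $z=k$. This proves (\ref{EqnNeben}) with $j=j_0-k$, as well as the last assertion.

Conversely, assume (\ref{EqnNeben}), where we may take $j\geq0$. By Proposition \ref{Eis} (1), the forms $fE_1^{jQ^i}$ tend to $f$ as $i\to\infty$ and satisfy the assumptions of Lemma \ref{Trace}. That lemma shows that each of them is a limit of forms of level $\Gamma$ and type $m$. Hence so is $f$.
\end{proof}

If $\Gamma\subseteq\GL_r(A)$, then $\hG\cap\cG_e$ is the closure of $\Gamma\cap\Gamma_0(\wp^e)$. Theorem \ref{MainV} therefore follows from Theorem \ref{Padic} and (\ref{EqnIwahori}).

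\begin{rmk}
Suppose that $f$ has Fourier coefficients in $F$ and that the spaces $M_{k_i,m}(\Gamma)$ are spanned by forms with coefficients in $F$, as in \cite{Vin,Hat}. Then the $f_i$ may be chosen with coefficients in $F$. Indeed, apply to their coefficients a $K$-linear projection $\bC_\wp\to K$ which does not decrease $v$, and use the density of $F$ in $K$.
\end{rmk}

\end{document}
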